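\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Analytic torsion for high powers of an ample line bundle]{A short proof of the asymptotics of analytic torsion for high powers of an ample line bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an ample line bundle, with a smooth metric of arbitrary curvature, over a compact Hermitian manifold. A theorem of Berman expresses the growth of the analytic torsion of $L^{\otimes k}$, and of its truncations to the small eigenvalues, as the energy of the metric relative to its plurisubharmonic envelope. We give a short self-contained proof, which uses no heat kernel expansion, Bergman kernel asymptotics or anomaly formula. The spectrum is cut off by a function with compactly supported Fourier transform. The resulting density of states is then exactly a smooth function of two scaling parameters, and the required estimates follow from Taylor's formula and the Riemann--Roch theorem for elliptic curves.
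\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup}

Throughout, $X$ is a compact connected complex manifold of dimension $n$, equipped with a Hermitian metric $h_X$ which need not be K\"ahler. Its volume form is $dV$. A metric on a holomorphic line bundle $L\to X$ is written locally as $e^{-\phi}$. We call $\phi$ a \emph{weight}, and $dd^c\phi=\frac{i}{2\pi}\partial\dbar\phi$ is its curvature form. The $k$th tensor power $kL$ carries the weight $k\phi$, and
\[
\Delta^q_{k\phi}=\dbar\dbar^*+\dbar^*\dbar
\]
denotes the Laplacian on $kL$-valued $(0,q)$-forms.

Let $\zeta_q(z)=\sum\nu^{-z}$, where $\nu$ runs over the positive eigenvalues of $\Delta^q_{k\phi}$, counted with multiplicity. The Ray--Singer analytic torsion \cite{RS} and its truncation at $\lambda>0$ are given by
\[
\log T(k\phi)=\sum_{q}(-1)^{q+1}q\,\bigl(-\zeta_q'(0)\bigr),\qquad
\log T_{]0,\lambda[}(k\phi)=\sum_{q}(-1)^{q+1}q\sum_{0<\nu<\lambda}\log\nu .
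\]
A positive sequence $\lambda_k$ is \emph{exponentially small} if $\liminf k^{-1}\log\lambda_k<0$. When the curvature is not semi-positive the Laplacians may have exponentially small eigenvalues. This is the tunneling effect studied in \cite{Be}, and the truncated torsion measures it on average.

Fix a basis of each group $H^q(X,kL)$, let $a^q_i$ be the harmonic representatives of its elements with respect to $k\phi$, and put
\[
\cL_k(\phi)=-\sum_q(-1)^q\log\det\bigl(\langle a^q_i,a^q_j\rangle_{k\phi}\bigr)_{i,j}.
\]
Then $\log T(k\phi)+\cL_k(\phi)$ is the weight of the Quillen metric on the determinant of the cohomology of $kL$.

The \emph{energy} of a pair of weights is
\begin{equation}\label{eq:energy}
\cE(\phi,\psi)=\frac{1}{(n+1)!}\sum_{j=0}^n\int_X(\phi-\psi)\,(dd^c\phi)^{n-j}\wedge(dd^c\psi)^j .
\end{equation}
If $L$ is ample and $\phi$ is smooth, the \emph{envelope} $P\phi$ is the supremum of the smooth weights $\psi\le\phi$ with $dd^c\psi>0$. It is continuous and plurisubharmonic (psh), see Lemma \ref{lem:envelope}, so $\cE(\phi,P\phi)$ is defined in the sense of Bedford--Taylor \cite{BT}.

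\subsection{Statement of the main results}

Our purpose is to give a simple proof of the main theorem of \cite{Be}.

\begin{thm}\label{thm:main}
Let $\phi$ be a smooth weight on an ample line bundle $L$. Let $\lambda_k$ be a positive sequence which is not exponentially small and satisfies $\lambda_k\le k$ for large $k$ (for instance $\lambda_k=o(k)$). Then
\[
\lim_{k\to\infty}\frac{\log T(k\phi)}{k^{n+1}}
=\lim_{k\to\infty}\frac{\log T_{]0,\lambda_k[}(k\phi)}{k^{n+1}}
=\cE(\phi,P\phi).
\]
\end{thm}

In the arXiv version of \cite[Theorem 1.1]{Be} the two arguments of $\cE$ are printed in the opposite order. With the convention \eqref{eq:energy}, the order above is the one produced by the proof given there, and it agrees with \cite[Theorem C]{BB}.

If $\cE(\phi,P\phi)\neq0$, the theorem forces the least positive eigenvalue $c_k$ to be exponentially small. Otherwise we could take $\lambda_k=\min(c_k,1)$, for which the truncated torsion is $1$.

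For $h_X$ K\"ahler, the first limit is due to Berman--Boucksom \cite{BB}. They deduced it from the anomaly formula of Bismut--Gillet--Soul\'e \cite{BGS}, the asymptotics of Bismut--Vasserot \cite{BV} for positive curvature, and their own theorem on volumes of balls of holomorphic sections. The proof of the full statement in \cite{Be} replaces the anomaly formula by the local holomorphic Morse inequalities of \cite{Be04}. It still relies on the heat kernel expansion of \cite{BV} and on the volume theorem. None of these results is used below.

On the way we also reprove the asymptotic anomaly formula, \cite[Theorem 1.3]{Be} (see also \cite[Theorem 5.5.9]{MM}).

\begin{thm}\label{thm:quillen}
Let $\phi$ and $\psi$ be smooth weights on any holomorphic line bundle $L$. Let $S_k(\phi)$ denote either $\log T(k\phi)$ or $\log T_{]0,\lambda_k[}(k\phi)$, with $\lambda_k$ as above. Then
\[
(S_k+\cL_k)(\phi)-(S_k+\cL_k)(\psi)=k^{n+1}\cE(\phi,\psi)+o(k^{n+1}).
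\]
\end{thm}

The idea is to replace both torsions by a third, smoothly truncated one. Its cut-off function is chosen so that the corresponding density of states at a point depends only on the geometry in a ball of radius $k^{-1/2}$. Magnifying this ball gives an exact scaling formula (Proposition \ref{pro:scaling}), which is the only semi-classical analysis in the paper. Taylor's formula, applied to it, shows that the three torsions agree up to $o(k^{n+1})$. Its value at the flat limit gives Theorem \ref{thm:quillen}. Theorem \ref{thm:main} follows on taking for $\psi$ a positively curved weight close to $P\phi$. Then $\psi$ has no small positive eigenvalues, and it defines nearly the same norms on holomorphic sections as $\phi$ does. The sources of the individual ideas are listed in Section \ref{sec:remarks}.

\section{Proofs of the main results}

We write $\Delta=\bigoplus_q\Delta^q$, and $\Str=\sum_q(-1)^q\Tr|_{\Omega^{0,q}}$ for the supertrace. Besides basic elliptic theory we use the following standard facts.

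\begin{enumerate}
\item[(A)] \emph{Hodge theory.} The kernel of $\Delta^q$ is isomorphic to the $q$th cohomology group, and $\dbar$ is exact on each eigenspace with positive eigenvalue. The least positive eigenvalue of $\Delta$ is the infimum of $\|\dbar a\|^2/\dist(a,\ker\dbar)^2$ over $a\notin\ker\dbar$. Hence it changes by a bounded factor when the $L^2$-norms do.

\item[(B)] \emph{Finite propagation speed} \cite{CGT}, \cite[Appendix D.2]{MM}. The form $\cos(\xi\sqrt\Delta)a$, which solves the wave equation, is supported within distance $|\xi|$ of the support of $a$.

\item[(C)] \emph{The Kodaira--Nakano estimate} \cite[\S1.5]{MM}. If $h_X$ is K\"ahler and $dd^c\psi>0$, there is $c>0$ such that $\Delta^q_{k\psi}\ge ck$ for all $q\ge1$ and all large $k$.

\item[(D)] \emph{Regularization and continuity.} A psh weight on an ample line bundle is a decreasing limit of smooth weights with positive curvature \cite{De,BK}. Wedge products of the curvature currents of continuous psh weights are weakly continuous under uniform convergence of the weights \cite{BT}.
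\end{enumerate}

Fix an even smooth function $\beta\ge0$ with integral $1$ and compact support in $]-\frac12,\frac12[$. For $\nu\ge0$ put
\begin{equation}\label{eq:F}
F(\nu)=\Bigl(\int_\R\beta(\xi)\cos(\xi\sqrt\nu)\,d\xi\Bigr)^2
=\int_\R(\beta*\beta)(\xi)\cos(\xi\sqrt\nu)\,d\xi .
\end{equation}
Then $F$ is the restriction of a Schwartz function, $F\ge0$, $F(0)=1$, and $F\ge\frac12$ on $[0,1]$. The function
\[
G(\nu)=-\int_1^\infty F(t\nu)\,\frac{dt}{t},\qquad \nu>0,
\]
satisfies $\nu G'(\nu)=F(\nu)$, decreases rapidly at infinity, and equals $\log\nu+O(1)$ on $]0,1]$. We define the \emph{smoothly truncated torsion} and the \emph{density of states} by
\[
\tau_k(\phi)=\sum_q(-1)^{q+1}q\sum_{\nu>0}G(\nu/k),\qquad
B^q_{k,t}=\sum_iF(t\nu_i)\,|e_i|^2_{k\phi}.
\]
Here $\nu$ runs over the positive eigenvalues of $\Delta^q_{k\phi}$, while $(e_i)$ is a full orthonormal eigenbasis of $\Delta^q_{k\phi}$, with eigenvalues $\nu_i\ge0$. Thus $B^q_{k,t}\,dV$ is the pointwise trace of the kernel of $F(t\Delta^q_{k\phi})$ on the diagonal.

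\subsection{Variational formulae}

The first lemma is ordinary perturbation theory. We include its proof for completeness.

\begin{lem}\label{lem:smooth}
Let $\Delta_p$ be the Laplacian in a given degree for a fixed holomorphic line bundle over a fixed compact complex manifold, the two metrics depending smoothly on a parameter $p\in\R^d$. If $g$ is a Schwartz function, then the kernel of $g(\Delta_p)$ is jointly smooth in $p$ and the space variables, and
\[
\partial_p\Tr g(\Delta_p)=\Tr\bigl((\partial_p\Delta_p)\,g'(\Delta_p)\bigr).
\]
\end{lem}

\begin{proof}
Let $W^m$ be the Sobolev space of order $2m$, for $m\in\Z$. The isomorphism $1+\Delta_p:W^{m+1}\to W^m$ and its inverse are smooth in $p$. The group $U_p(\xi)=e^{i\xi\Delta_p}$ commutes with it and is unitary for the $L^2$-product at $p$. It is therefore bounded on each $W^m$, uniformly in $\xi$ and locally uniformly in $p$. Iterating Duhamel's formula
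\[
U_{p'}(\xi)-U_p(\xi)=i\int_0^\xi U_{p'}(\xi-\eta)(\Delta_{p'}-\Delta_p)U_p(\eta)\,d\eta
\]
shows that $U_p(\xi):W^m\to W^{m-l-1}$ is of class $C^l$ in $p$, with derivatives growing polynomially in $\xi$. By Fourier inversion, $g(\Delta_p):W^m\to W^{m-l-1}$ is of class $C^l$ as well. Applying this to $(1+\nu)^jg(\nu)$ and composing with $(1+\Delta_p)^{-j}$ improves the target to $W^{m+j-l-1}$. Since $j,l,m$ are arbitrary, the kernel is smooth.

If $\Delta_pe=\nu e$, Duhamel's formula also gives $\langle(\partial_pU_p(\xi))e,e\rangle=i\xi e^{i\xi\nu}\langle(\partial_p\Delta_p)e,e\rangle$. Hence $\langle(\partial_pg(\Delta_p))e,e\rangle=g'(\nu)\langle(\partial_p\Delta_p)e,e\rangle$, and we sum over an eigenbasis.
\end{proof}

\begin{lem}\label{lem:variation}
Let $\phi_s=\psi+su$ for $0\le s\le1$, with $\psi$ and $u$ smooth. Then
\[
\frac{d}{ds}(\tau_k+\cL_k)(\phi_s)=k\int_Xu\sum_q(-1)^qB^q_{k,1/k}\,dV,
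\]
where the densities are those of $\phi_s$.
\end{lem}

\begin{proof}
Fix $k$. By (A), the positive eigenvalues of $\Delta=\Delta_{k\phi_s}$ are bounded away from $0$, uniformly in $s$. So there is a Schwartz function $g$ with $g(0)=0$ which equals $G(\nu/k)$ on a half-line containing all of them in its interior. Let $N$ be multiplication by $q$ on $(0,q)$-forms, $\Pi$ the projection onto $\ker\Delta$, and $R=g'(\Delta)$. Then
\[
\tau_k(\phi_s)=-\Str(Ng(\Delta)),\qquad \Delta R=F(\Delta/k)-\Pi .
\]
The adjoint of $\dbar$ at time $s$ is $e^{sku}\dbar_0^*e^{-sku}$. Hence $\dot\Delta=k(\dbar A+A\dbar)$, where $A=[u,\dbar^*]$ and the dot denotes $d/ds$. The smoothing operator $R$ commutes with $\dbar$ and $\dbar^*$, we have $[N,\dbar]=\dbar$, and moving an odd operator around a supertrace changes the sign. Therefore
\[
\Str\bigl(N(\dbar A+A\dbar)R\bigr)=\Str(\dbar AR)
=\Str(\dbar u\dbar^*R)-\Str(\dbar\dbar^*uR)=-\Str(u\Delta R).
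\]
By Lemma \ref{lem:smooth}, $\dot\tau_k=k\Str\bigl(u(F(\Delta/k)-\Pi)\bigr)$.

The same lemma shows that $\Pi$ is smooth in $s$, hence so are the harmonic representatives $a^q_i$. Their cohomology classes are fixed, so $\dot a^q_i$ is exact, and thus orthogonal to the harmonic forms. The derivative of $\langle a^q_i,a^q_j\rangle$ is therefore $-k\langle ua^q_i,a^q_j\rangle$, which gives $\dot\cL_k=k\Str(u\Pi)$. Adding the two derivatives proves the lemma.
\end{proof}

\subsection{Asymptotics}

\begin{prop}\label{pro:scaling}
Let $\phi$ be a smooth weight on $L$. There are $r_0>0$ and smooth functions $K^q$ on $X\times[0,r_0]\times[0,1]$ such that
\begin{equation}\label{eq:scaling}
B^q_{k,t}(x)=t^{-n}K^q(x,\sqrt t,kt)\qquad\text{for } k\ge r_0^{-2},\quad 0<t\le 1/k,
\end{equation}
and
\begin{equation}\label{eq:index}
\sum_q(-1)^qK^q(\cdot,0,1)\,dV=(dd^c\phi)^n/n! .
\end{equation}
If $\phi$ depends smoothly on a parameter, then so does $K^q$, with the same $r_0$.
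\end{prop}

\begin{proof}
\emph{Locality.} For any Hermitian holomorphic line bundle over a compact Hermitian manifold, put $b^q=\sum_iF(\nu_i)|e_i|^2$. In \eqref{eq:F} the function $\beta*\beta$ has compact support in $]-1,1[$. By (B) and uniqueness for the wave equation,
\begin{equation}\label{eq:local}
b^q(x)\text{ depends only on the isomorphism class of the data on the unit ball about }x.
\end{equation}
Replacing $h_X$ by $h_X/t$ multiplies $\Delta$ by $t$ and $dV$ by $t^{-n}$. So $t^nB^q_{k,t}$ is the function $b^q$ for the data $(h_X/t,k\phi)$.

\emph{Proof of \eqref{eq:scaling}.} By a partition of unity it suffices to construct $K^q$ for $x$ in a relatively compact open subset of a chart on which $L$ is trivial. We may assume that the matrix $h(z)$ of $h_X$ in this chart dominates the Euclidean metric $I$. Put $r=\sqrt t$ and $\sigma=kt$, and use the coordinates $w$ given by $z=x+rw$. They are defined for $|w|\le3$ if $r\le r_0$ and $r_0$ is small. In these coordinates $h_X/t$ has matrix $h(x+rw)$, and Taylor's formula gives
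\[
k\phi(x+rw)=\text{(real affine function of $w$)}+\sigma\phi_{x,r}(w),\quad
\phi_{x,r}(w)=\int_0^1(1-\eta)\,\phi''(x+\eta rw)(w,w)\,d\eta,
\]
where $\phi''$ is the real Hessian. The affine term is pluriharmonic, so a change of holomorphic frame removes it.

Take a smooth function $0\le\chi\le1$, equal to $1$ for $|w|\le2$ and supported in $|w|<3$. On the fixed torus $\C^n/(8\Z[i])^n$, with the trivial line bundle, consider the metric and the weight
\[
\chi(w)\,h(x+rw)+(1-\chi(w))\,I,\qquad \sigma\chi(w)\,\phi_{x,r}(w).
\]
Let $K^q(x,r,\sigma)$ be the value of $b^q$ at $w=0$ for these data. The data are smooth in $(x,r,\sigma)$, \emph{also across $r=0$}, and in any further parameter on which $\phi$ depends. By Lemma \ref{lem:smooth}, so is $K^q$. The unit ball about $w=0$ lies in $\{|w|\le1\}$, where $\chi=1$. Hence \eqref{eq:scaling} follows from \eqref{eq:local}.

\emph{Proof of \eqref{eq:index}.} For $(r,\sigma)=(0,1)$, the data on the unit ball have constant metric $h_X(x)$ and constant curvature form $dd^c\phi(x)$. After a linear change of coordinates the metric is Euclidean and the curvature is $\sum_j\mu_j\frac i2dw_j\wedge d\bar w_j$. Choose $R_j>2$ such that $d_j=\mu_jR_j^2$ is an integer. The elliptic curve $\C/R_j\Z[i]$ carries a Hermitian line bundle of degree $d_j$ with curvature $\mu_j\frac i2dw_j\wedge d\bar w_j$. Let $M\to Z$ be the exterior product of these $n$ bundles.

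On a ball, a Hermitian holomorphic line bundle is determined up to isomorphism by its curvature. So \eqref{eq:local} shows that for $M\to Z$ the function $b^q$ is constant, equal to $K^q(x,0,1)$. By (A), the K\"unneth formula and Riemann--Roch on elliptic curves,
\[
\vol(Z)\sum_q(-1)^qK^q(x,0,1)=\Str F(\Delta_M)=\sum_q(-1)^q\dim H^q(Z,M)=\prod_jd_j=\vol(Z)\prod_j\mu_j .
\]
Since $(dd^c\phi)^n/n!=\mu_1\cdots\mu_n\,dV$ at $x$, this is \eqref{eq:index}.
\end{proof}

Since $F\ge0$ and $F\ge\frac12$ on $[0,1]$, integrating \eqref{eq:scaling} with $t=1/\Lambda$ gives, for large $k$,
\begin{equation}\label{eq:count}
\#\{i:\nu_i\le\Lambda\}\le C\Lambda^n\qquad\text{for all }\Lambda\ge k .
\end{equation}
In particular $\dim H^q(X,kL)=O(k^n)$.

\begin{prop}\label{pro:compare}
For a smooth weight $\phi$, as $k\to\infty$,
\begin{align}
\log T_{]0,\lambda[}(k\phi)&=\tau_k(\phi)+O\bigl(k^n(\log k+|\log\lambda|)\bigr)\quad\text{uniformly for }0<\lambda\le k,\label{eq:trunc}\\
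\log T(k\phi)&=\tau_k(\phi)+O(k^n\log k).\label{eq:full}
\end{align}
\end{prop}

\begin{proof}
We argue in each degree $q$ separately. By \eqref{eq:count} and the rapid decay of $G$, a dyadic decomposition gives $\sum_{\nu>k}|G(\nu/k)|=O(k^n)$. There are $O(k^n)$ eigenvalues in $]0,k]$, and each satisfies $G(\nu/k)=\log\nu+O(\log k)$. Those in $[\lambda,k]$ satisfy $|\log\nu|\le\log k+|\log\lambda|$. This proves \eqref{eq:trunc}.

For \eqref{eq:full}, let $m(z)=\int_0^\infty F(t)t^{z-1}dt$. This function is meromorphic for $\operatorname{Re}z>-1$, and $m(z)=1/z+O(1)$ near $0$. For $\operatorname{Re}z>n$,
\[
m(z)\,k^z\zeta_q(z)=\int_0^\infty\sum_{\nu>0}F(t\nu/k)\,t^{z-1}dt .
\]
The integral over $[1,\infty[$ is entire, with value $-\sum_{\nu>0}G(\nu/k)$ at $z=0$. In the integral over $[0,1]$ put $t=v^2$. By \eqref{eq:scaling} it becomes
\[
2k^n\int_0^1\theta_k(v)\,v^{2z-2n-1}dv,\qquad
\theta_k(v)=\int_XK^q\Bigl(x,\frac{v}{\sqrt k},v^2\Bigr)dV-\frac{\dim H^q(X,kL)}{k^n}\,v^{2n}.
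\]
The functions $\theta_k$ are bounded in $C^{2n+1}[0,1]$, uniformly in $k$. Expanding $\theta_k$ at $0$ to order $2n$ continues the last integral meromorphically to $\operatorname{Re}z>-\frac12$. It also shows that, near $z=0$,
\[
m(z)\,k^z\zeta_q(z)=\frac{\alpha_k}{z}+\alpha_k'-\sum_{\nu>0}G(\nu/k)+O(z),\qquad\text{with }\alpha_k,\alpha_k'=O(k^n).
\]
Multiplying by $k^{-z}/m(z)=z+(c-\log k)z^2+O(z^3)$, where $c$ depends only on $F$, we find $-\zeta_q'(0)=\sum_{\nu>0}G(\nu/k)+O(k^n\log k)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:quillen}}

The assumptions on $\lambda_k$ imply $|\log\lambda_k|=o(k)$. So by Proposition \ref{pro:compare}, for either choice of $S_k$ and every smooth weight,
\begin{equation}\label{eq:same}
S_k=\tau_k+o(k^{n+1}).
\end{equation}
Put $u=\phi-\psi$ and $\phi_s=\psi+su$. By Proposition \ref{pro:scaling},
\[
k^{-n}\sum_q(-1)^qB^q_{k,1/k}\,dV=\sum_q(-1)^qK^q(\cdot,k^{-1/2},1)\,dV\longrightarrow(dd^c\phi_s)^n/n!
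\]
uniformly on $X$ and in $s\in[0,1]$. Integrating Lemma \ref{lem:variation} therefore gives
\[
\frac{(\tau_k+\cL_k)(\phi)-(\tau_k+\cL_k)(\psi)}{k^{n+1}}\longrightarrow
\int_0^1\!\!\int_Xu\,\frac{(dd^c\phi_s)^n}{n!}\,ds=\cE(\phi,\psi).
\]
The last equality holds because $\binom nj\int_0^1s^{n-j}(1-s)^jds=1/(n+1)$.\qed

\subsection{Proof of Theorem \ref{thm:main}}

From now on $L$ is ample. We first record the well-known properties of the envelope that follow from (D).

\begin{lem}\label{lem:envelope}
Every psh weight $\rho\le\phi$ satisfies $\rho\le P\phi$. The weight $P\phi$ is continuous and psh. It is a uniform limit of smooth weights $\psi_j$ with positive curvature, and $\cE(\phi,\psi_j)\to\cE(\phi,P\phi)$.
\end{lem}

\begin{proof}
Let $\rho_j$ be smooth positively curved weights decreasing to $\rho$, and let $\epsilon>0$. By compactness, $\rho_j-\epsilon\le\phi$ for large $j$. Hence $\rho\le\rho_j\le P\phi+\epsilon$, which proves the first claim. Applied to the upper semicontinuous regularization of $P\phi$, this claim shows that $P\phi$ is psh. Being a supremum of continuous weights, $P\phi$ is also lower semicontinuous. The rest follows from (D) and Dini's theorem.
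\end{proof}

Fix $\epsilon>0$ and a smooth weight $\psi$ with $dd^c\psi>0$ and $|\psi-P\phi|\le\epsilon$. We estimate the terms other than $S_k(\phi)$ in Theorem \ref{thm:quillen}.

\emph{The torsion of $\psi$.} For the K\"ahler metric $dd^c\psi$ and large $k$, (C) shows that $H^q(X,kL)=0$ for $q\ge1$. It also shows that all positive eigenvalues of $\Delta_{k\psi}$ are at least $ck$, because those in degree $0$ reappear in degree $1$. Passing to $h_X$ changes the $L^2$-norms by factors bounded independently of $k$, so by (A) this bound persists with a smaller $c>0$. Thus $T_{]0,1[}(k\psi)=1$ for large $k$. Now \eqref{eq:trunc} with $\lambda=1$ and \eqref{eq:same} give
\begin{equation}\label{eq:positive}
S_k(\psi)=o(k^{n+1}).
\end{equation}

\emph{The $L^2$-norms.} Let $a\in H^0(X,kL)$ with $\|a\|_{k\phi}=1$. We may take $a$ as one of the $e_i$, so \eqref{eq:scaling} gives $|a|^2_{k\phi}\le B^0_{k,1/k}\le Ck^n$. The psh weight $k^{-1}\log(|a|^2/Ck^n)$ is thus at most $\phi$. By Lemma \ref{lem:envelope} it is at most $P\phi\le\psi+\epsilon$, that is, $|a|^2_{k\psi}\le Ck^ne^{k\epsilon}$. On the other hand $\psi\le\phi+\epsilon$. Hence, on $H^0(X,kL)$,
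\[
e^{-k\epsilon}\|\cdot\|^2_{k\phi}\le\|\cdot\|^2_{k\psi}\le C\vol(X)\,k^ne^{k\epsilon}\|\cdot\|^2_{k\phi}.
\]
We have $\dim H^0(X,kL)\le C_0k^n$, with $C_0$ independent of $\epsilon$ and $\psi$, and the higher cohomology vanishes. Taking determinants yields
\begin{equation}\label{eq:norms}
|\cL_k(\phi)-\cL_k(\psi)|\le C_0k^n\bigl(k\epsilon+O(\log k)\bigr).
\end{equation}

Inserting \eqref{eq:positive} and \eqref{eq:norms} into Theorem \ref{thm:quillen}, we obtain
\[
\limsup_{k\to\infty}\Bigl|\frac{S_k(\phi)}{k^{n+1}}-\cE(\phi,\psi)\Bigr|\le C_0\epsilon .
\]
Letting $\psi$ run through the sequence of Lemma \ref{lem:envelope}, so that $\epsilon\to0$, completes the proof.\qed

\section{Further remarks and outlook}\label{sec:remarks}

\subsection{Comparison with earlier arguments}

The plan of differentiating a truncated Quillen metric and integrating along a segment of weights is that of \cite{Be}. So is the use of (A) to remove the K\"ahler assumption from the spectral gap. The algebra in Lemma \ref{lem:variation} is the classical computation of \cite{RS,BGS}, and the splitting of the Mellin integral follows \cite{BV,Be}.

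Localization by finite propagation speed goes back to \cite{CGT}. Combined with rescaling, it is a standard tool for high powers of line bundles. See \cite{MM}, \cite{LMMW} for heat kernels, and \cite{Ko} for general functions of Bochner--Schr\"odinger operators. Zhang \cite[\S1.1]{Zh} has recently given a short parametrix proof of the uniform heat trace expansion, also by passing to the metric $kh_X$. Identifying a local index density by evaluating it on examples is the method of \cite{ABP}. Finally, comparing the norms of $\phi$ and $P\phi$ by the maximum principle comes from \cite{BB}.

The simplification here has two sources. First, the function $F$ is used in the definition of the truncation itself, in place of both the heat kernel and the sharp spectral projection. Localization then produces no error term, no model kernel has to be computed, and no eigenvalue crosses a cut-off as the weight varies. The single identity \eqref{eq:scaling} takes over the roles of the heat expansion, the local Morse inequalities and the anomaly formula. Second, $\phi$ is compared directly with a weight close to $P\phi$, rather than with a fixed positively curved one. The $L^2$-terms are then negligible, and their asymptotics need not be known beforehand. In fact these asymptotics come out as a consequence: for smooth weights on an ample line bundle, Theorems \ref{thm:main} and \ref{thm:quillen} give
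\[
\frac{\cL_k(\phi)-\cL_k(\psi)}{k^{n+1}}\longrightarrow\cE(\phi,\psi)-\cE(\phi,P\phi)+\cE(\psi,P\psi)=\cE(P\phi,P\psi),
\]
which is the corresponding case of \cite[Theorem A]{BB}.

\subsection{Outlook}

Lemma \ref{lem:variation} depends on the cancellations in a supertrace, so the argument only sees the weighted alternating sum of the logarithms of the small eigenvalues. It does not address their distribution in each degree, a question raised in \cite[\S3]{Be}. For results in this direction in complex dimension one, see \cite{HSV}.

\end{document}
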